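# All Local Interpolating Currents for the Ξ⁻⁻ Pentaquark

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the QCD sum rule for the Ξ⁻⁻ pentaquark depends on the current, for all 25 derivative-free spin-1/2 currents at once. At leading order and with vacuum saturation, the coefficient matrices of dimension 3 fix every pure quark-condensate term, up to the last one at dimension 15. In the flavor-symmetric limit these terms are polynomials in one matrix, whose eigenvalues are 2, −3/2 and 1. This gives sharp bounds on the coefficients and a unique antidecuplet current that maximizes them all. Apart from gluon exchange, the antidecuplet correlation matrix is a block of the 27-plet matrix. We also prove a current-independent lower bound on the eight-quark terms of a pole-dominated sum rule. For the two currents previously used for the Ξ⁻⁻, these omitted terms are 4.9 and 7.5 times the perturbative one.

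## I. Introduction

The Ξ⁻⁻ signal reported at 1.86 GeV [1] was not confirmed [2], although QCD sum rules had reproduced its mass. One would like to know how much of that agreement came from the choice of current. Matheus, Navarra, Nielsen and Rodrigues da Silva [3] compared two currents, called I and II, the second adapted from [4]. With the operator product expansion (OPE) through dimension 6 they found 1.85 ± 0.05 GeV and 1.88 ± 0.04 GeV. They left the choice of the best current open.

Later work, mostly on the Θ⁺, went in several directions:

- Matheus and Narison [5] found no Borel window for the currents then in use. Like Zhu [6], they obtained nearly equal isoscalar and isovector masses.
- Lee, Kochelev and Vento [7] and Oganesian [8] showed the importance of operators of high dimension.
- Kojo, Hayashigaki and Jido [9] carried the OPE of two currents to dimension 15 and obtained a window from a difference of correlators. Gubler et al. [10] extended this method to other quantum numbers.
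- Groote, Körner and Pivovarov [11] computed radiative corrections.
- Jahn, Negele and Sigaev [12] enumerated the local isoscalar sources for lattice calculations.

These sum-rule studies treat a few currents at a time. The purpose of this work is to treat the whole space of currents. We diagonalize its quark-condensate OPE (Theorem 1), compare the flavor channels (Theorem 2), construct the extremal current, and bound the eight-quark terms for every current (Theorem 3). To our knowledge these results are new. The main tool is the known formula for the square of the Dirac operator on the sphere SO(5)/SO(4) [13], which we rederive in the form needed.

Throughout, we work at leading order in $\alpha_s$ and assume vacuum saturation [14], as in [3].

## II. Currents and correlation functions

### A. The general current

We use Hermitian Euclidean Dirac matrices and write $\beta=\gamma_4$. Let $(\psi_1,\dots,\psi_5)=(d,d,s,s,u^c)$, where $u^c=C\bar u^T$. A derivative-free Dirac spinor current has the form
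$$\eta=\phi^\dagger(\psi_1\otimes\cdots\otimes\psi_5),$$
where $\phi$ maps $\mathbb C^4$ into the color-singlet part of the five-fold color–Dirac space. Lorentz covariance and parity read
$$\sum_i\gamma^{(i)}_\mu\gamma^{(i)}_\nu\,\phi=\phi\,\gamma_\mu\gamma_\nu\quad(\mu\ne\nu),\qquad \beta_1\cdots\beta_5\,\phi=\phi\,\beta. \tag{1}$$
Because of the antiquark, $\eta$ has negative intrinsic parity. The positive-parity currents are $\gamma_5\eta$ and give nothing new.

Fermi statistics makes $\phi$ antisymmetric under $1\leftrightarrow2$ and under $3\leftrightarrow4$. The operators below are defined before this restriction is imposed. We use the scalar product $(\phi',\phi)=\frac14\operatorname{tr}\phi'^\dagger\phi$ and write $\langle X\rangle=(\phi,X\phi)$ for normalized $\phi$.

Call *factorized* the part of the OPE in which no gluon joins different quark lines. It is built from color-diagonal propagators,
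$$S_i(x)=\frac{A_i(r)\,\gamma\cdot x/r+Z_i(r)}{2\pi^2r^3},\qquad r=|x|. \tag{2}$$
For the propagator of [3],
$$A_i=1-\frac{m_irz_i}{4}+\dots,\qquad Z_i=\frac{m_ir}{2}+z_i(1-4y)+\dots,$$
$$z_i=\frac{a_ir^3}{24},\qquad a_i=-4\pi^2\langle\bar q_iq_i\rangle,\qquad y=\frac{m_0^2r^2}{64},$$
where $m_0^2$ is the ratio of the mixed condensate to the quark condensate. In Secs. II A–D the functions $A_i$ and $Z_i$ may be arbitrary.

For $K\subset\{1,\dots,5\}$ define a Hermitian operator by averaging over unit four-vectors $n$:
$$B_K\phi=\operatorname{Avg}_n\Big[\prod_{i\in K}(n\cdot\gamma^{(i)})\;\phi\;(n\cdot\gamma)^{|K|}\Big].$$
In particular $B_i\phi=\frac14\gamma^{(i)}_\mu\phi\gamma_\mu$ and $B_{ij}=\frac14\gamma^{(i)}\cdot\gamma^{(j)}$.

**Lemma.** *The factorized correlator is*
$$\langle\eta'(x)\bar\eta(0)\rangle=\frac{4}{(2\pi^2r^3)^5}\Big[(\phi',F_{\rm even}\phi)\frac{\gamma\cdot x}{r}+(\phi',F_{\rm odd}\phi)\Big],$$
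*where $F_{\rm even}$ and $F_{\rm odd}$ collect the terms with even and odd $|K|$ in*
$$F=\sum_KB_K\prod_{i\in K}Z_i\prod_{i\notin K}A_i. \tag{3}$$
*Moreover, with $K^c$ the complement of $K$,*
$$B_{K^c}=B_K,\qquad B_{ij}=2\{B_i,B_j\}\quad(i\neq j). \tag{4}$$

*Proof.* Flavor forbids contractions within one current, so Wick's theorem gives $4\phi'^\dagger(S_1\otimes\cdots\otimes S_5)\phi$. Take $x$ along the fourth axis. By (1), the numerator of this expression is
$$4\,\phi'^\dagger\prod_i(A_i+Z_i\beta_i)\,\phi\,\beta.$$

Put $\beta_K=\prod_{i\in K}\beta_i$. The Dirac matrix $\phi'^\dagger\beta_K\phi$ commutes with spatial rotations and with $\beta$, so it is a combination of $1$ and $\beta$. It commutes with $\gamma_5$ for even $|K|$ and anticommutes for odd $|K|$. Hence it is a multiple of $\beta^{|K|}$, and by covariance the coefficient is $(\phi',B_K\phi)$. This proves (3).

Equation (1) gives $\beta_{K^c}\phi=\beta_K\phi\beta$, which is the first identity in (4). The second follows from $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$. ∎

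Thus the five matrices $B_i$, which multiply the single quark condensates, determine the entire factorized OPE for arbitrary masses and condensates.

### B. Three universal correlators

Define $h=\sum_iB_i$ and $E=\sum_{i<j}B_{ij}$.

**Theorem 1.** *One has $E=2h^2-4$, and every eigenvalue of $h$ is $2$, $-3/2$ or $1$. If the five propagators are equal and $w=Z/A$, then*
$$F=A^5\big[1+w^5+h\,(w+w^4)+(2h^2-4)(w^2+w^3)\big]. \tag{5}$$

*Proof.* Let $\Gamma_\mu=\sum_i\gamma_\mu^{(i)}$ and $D\phi=\Gamma_\mu\phi\gamma_\mu=4h\phi$. By (1), $[\Gamma_\mu,\Gamma_\nu]\phi=2\phi\gamma_\mu\gamma_\nu$ for $\mu\neq\nu$. Therefore
$$D^2\phi=\Gamma^2\phi+\sum_{\mu<\nu}[\Gamma_\mu,\Gamma_\nu]\phi\,\gamma_\nu\gamma_\mu=(\Gamma^2+12)\phi. \tag{6}$$
Since $\Gamma^2=20+8E$, we get $E=2h^2-4$. Equation (5) now follows from the Lemma.

For the spectrum, set $Q^\pm_\mu\phi=\Gamma_\mu\phi\pm\phi\gamma_\mu$, acting on all linear maps $\phi$. For either sign, the $Q_\mu^\pm/2$ are the generators $J_{\mu5}$ of an SO(5). The first condition in (1) says that $\phi$ is invariant under its SO(4) subgroup. On such vectors the Casimir operator is $(Q^\pm)^2/4$, and (6) gives
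$$(Q^\pm)^2=\Gamma^2\pm2D+4=(D\pm1)^2-9.$$

The irreducible representations with an SO(4)-invariant vector are the spherical harmonics of degree $l$, with Casimir $l(l+3)$. Here $l\le3$, because $|Q_4^\pm|\le6$. Each eigenvalue of $D$ therefore satisfies
$$|D+1|=2l_++3,\qquad|D-1|=2l_-+3,\qquad 0\le l_\pm\le3. \tag{7}$$

A rotation by $\pi$ in the (4,5) plane multiplies the invariant harmonic by $(-1)^l$. But $e^{i\pi Q_4^+/2}\phi=i^6\beta_1\cdots\beta_5\phi\beta=-\phi$, so $l_+$ is odd. The only solutions of (7) are then $D=8,-6,4$. ∎

The proof works for any odd number $n\geq3$ of fields without self-contractions. It gives $E=2h^2-(n+3)/2$, with $l_\pm\le N=(n+1)/2$ and $l_+\equiv N \pmod 2$. For the nucleon the eigenvalues are $3/2$ and $-1$. These are indeed the extrema of the known coefficient ratio $(7-2t-5t^2)/(5+2t+5t^2)$, where $t$ is the mixing parameter of the nucleon current [15].

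### C. Flavor content

The four quarks form a color triplet, with permutation symmetry $[211]$. Their flavor–Dirac symmetry must therefore be $[31]$. The flavor symmetry $f$ of $ddss$ is $[22]$, $[31]$ or $[4]$. These correspond to U-spin 0, 1 and 2, and place the Ξ⁻⁻ in the $\overline{\mathbf{10}}$, $\mathbf{27}$ and $\mathbf{35}$. The allowed Dirac symmetries $\lambda$ are those in the $S_4$ product $[31]\otimes f$, listed in Table I.

Under the group Spin(5) = Sp(4) generated by the $\Gamma_\mu$, the Dirac tensors branch as [16]
$$[4]=35',\qquad[31]=35+10,\qquad[22]=14+5+1,\qquad[211]=10+5.$$
Adding the antiquark gives
$$1\otimes4=4,\qquad5\otimes4=4+16,\qquad10\otimes4=4+16+20,$$
$$14\otimes4=16+40,\quad35\otimes4=16+20+40+64,\quad35'\otimes4=20+56+64.$$

Only $4$, $16$ and $40$ contain a Lorentz Dirac spinor, and each supplies one solution of (1). Their Casimirs are $5/2$, $15/2$ and $29/2$. On the spinor the Casimir equals $\Gamma^2/4+3/2=4h^2-3/2$, so they have $h=1$, $-3/2$ and $2$, respectively. Counting gives Table I.

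| Multiplet | Dirac symmetry $\lambda$ | $h=2$ | $h=-3/2$ | $h=1$ | Total |
|---|---|---|---|---|---|
| $\overline{\mathbf{10}}$ | $[31]+[211]$ | 1 | 4 | 3 | 8 |
| $\mathbf{27}$ | $[4]+[31]+[22]+[211]$ | 2 | 6 | 5 | 13 |
| $\mathbf{35}$ | $[31]$ | 1 | 2 | 1 | 4 |

**Table I.** Numbers of independent Ξ⁻⁻ currents.

For equal propagators, every normalized factorized correlator is thus a convex combination of the three functions (5). In each multiplet the pair $(\langle h\rangle,\langle E\rangle)$ fills exactly the triangle with vertices
$$(2,\,4),\qquad(-3/2,\,1/2),\qquad(1,\,-2). \tag{8}$$

**Theorem 2.** *Let the two quark flavors have equal propagators, and let the antiquark propagator be arbitrary. In suitable orthonormal bases, the factorized $13\times13$ correlation matrix of the $\mathbf{27}$ is the direct sum of the $8\times8$ matrix of the $\overline{\mathbf{10}}$ and a $5\times5$ block.*

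*Proof.* The operator $S^{\otimes4}\otimes S_5$ acts only on Dirac indices and commutes with permutations of the first four. By Schur–Weyl duality it is block diagonal in $\lambda$, and each block depends on $\lambda$ alone. By Table I, both antidecuplet blocks occur in the $\mathbf{27}$. The block $[22]$ contains five currents and $[4]$ contains none. ∎

For $uudd\bar s$ the hypothesis is just isospin symmetry. Every factorized Θ⁺ sum rule built from these currents, including differences of correlators, then has an identical copy in the $K^+p$ channel, where a dedicated search found no narrow state [17]. At this order only gluon exchange can distinguish the two channels. This gives a structural reason for the near degeneracies noticed in [5,6].

### D. The extremal current

The class $h=2$ maximizes all coefficients in (5) simultaneously, also in absolute value. To write it explicitly, return briefly to Minkowski notation. For two pairs of fields put
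$$S=\psi_1^TC\gamma_5\psi_2,\qquad V_\mu=\psi_1^TC\gamma_5\gamma_\mu\psi_2,$$
and define $S'$, $V'_\mu$ likewise from $\psi_3,\psi_4$. Let
$$J[\psi_1\psi_2;\psi_3\psi_4]=4SS'+V\cdot V'+S\,\gamma\cdot V'+S'\,\gamma\cdot V. \tag{9}$$

On currents $D$ acts as $\gamma^\mu\delta_\mu$, where $\delta_\mu\psi=\gamma_\mu\psi$. Thus $\delta_\mu S=2V_\mu$ and $\delta_\mu V_\nu=2g_{\mu\nu}S$. For a fifth field $\chi$, set
$$e_1=SS'\chi,\qquad e_2=V\cdot V'\chi,\qquad e_3=(S\,\gamma\cdot V'+S'\,\gamma\cdot V)\chi.$$
Then
$$De_1=4e_1+2e_3,\qquad De_2=4e_2+2e_3,\qquad De_3=16e_1+4e_2-2e_3.$$
Hence $J\chi=4e_1+e_2+e_3$ has $D=8$, for any assignment of colors and flavors. The combination
$$\eta_*=\epsilon_{abc}\big\{J[d_as_b;u^c_ed_e]\,s_c-J[d_as_b;u^c_es_e]\,d_c\big\} \tag{10}$$
is a U-spin singlet. It is nonzero, since its nonrelativistic limit is the S-wave antidecuplet combination of $\Xi^-\pi^-$ and $\Sigma^-K^-$. By Table I it is the unique antidecuplet current with $h=2$.

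The individual matrices $B_K$ can also be evaluated in this class. Regard the free spinor index as a sixth index, labeled 0, and use $C\gamma_5$ to turn $\gamma_\mu^T$ into $\gamma_\mu$. Then $Q^+_\mu=\sum_{p=0}^5\gamma_\mu^{(p)}$ and $B_i=B_{0i}$.

By (7), $h=2$ is equivalent to $l_+=3$. The highest-weight vectors with $l_+=3$ have all six $\beta_p=1$ and six Pauli spins coupled to zero. The Dirac structures of this class are therefore identified with six-spin singlets, compatibly with permutations. Within the class,
$$B_{pq}=\frac{5-\boldsymbol\sigma_p\cdot\boldsymbol\sigma_q}{14}. \tag{11}$$

To prove (11), note that the singlet space splits under $S_2\times S_4$ into two inequivalent irreducible pieces, in which the pair $pq$ has spin 0 or 1. By Schur's lemma $B_{pq}$ has one value on each.

For spin 0, use (9). There $B_{12}=1$ on $S$ and $-1/2$ on $V_\mu$, and the four orthogonal terms have squared norms in the ratio $16:4:4:4$. The value is $(20-4)/28=4/7$.

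For spin 1, use $\sum_{p<q}B_{pq}=h+E=6$. The spin-0 and spin-1 projectors, summed over the 15 pairs, give 6 and 9. The value is therefore $2/7$, which proves (11).

Together, (3), (4) and (11) give the factorized correlators of this class with arbitrary flavor breaking.

### E. Gluon exchange

We now add, in the chiral limit, the gluon condensate at dimension 4 and all terms linear in the mixed condensate. Vacuum saturation is applied before the equations of motion.

Let $\mathcal M=\Sigma_kT^A\mathcal M^A_k$ be the chromomagnetic part of the Pauli term in the squared Dirac operator. Here $\Sigma_k$ are the Dirac spin matrices and $T^A$ the color generators of the line. In the fixed-point gauge, with $x$ along the fourth axis, one-gluon emission adds $r^2\mathcal M\beta/4$ to the numerator of (2). Euclidean invariance gives
$$\langle\mathcal M^A_k\mathcal M^B_l\rangle=\frac{\delta^{AB}\delta_{kl}}{96}\langle g^2G^2\rangle,\qquad\langle\bar q\mathcal Mq\rangle=\frac{m_0^2}{4}\langle\bar qq\rangle.$$
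A condensed line that absorbs $\mathcal M^A_k$ thus has numerator $z\,m_0^2\,\Sigma_kT^A/16$. Exchange between lines $i$ and $j$ replaces their two factors $A+Z\beta$ by
$$(T_i\cdot T_j)(\boldsymbol\Sigma_i\cdot\boldsymbol\Sigma_j)\Big[\frac{r^4\langle g^2G^2\rangle}{1536}+yz(\beta_i+\beta_j)\Big]. \tag{12}$$

Let $\Pi_{ij}$ exchange two Dirac indices, and put $H_{ij}=T_i\cdot T_j\,(2\Pi_{ij}-1)$. The factor $\beta_i+\beta_j$ selects $\beta_i=\beta_j$. Averaging the first term of (12) over directions selects equal chiralities. In either case $\boldsymbol\Sigma_i\cdot\boldsymbol\Sigma_j=2\Pi_{ij}-1$.

Multiplication by $\beta_1\cdots\beta_5$ preserves $\beta_i+\beta_j$ and exchanges condensed and uncondensed spectators. So, as in (4), terms with $k$ and $5-k$ condensed lines have the same coefficient. The addition to $F$ is
$$\frac{r^4\langle g^2G^2\rangle}{1536}X_0+y\big[X_1(z+z^4)+X_2(z^2+z^3)\big], \tag{13}$$
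where
$$X_0=\sum_{i<j}H_{ij}\frac{1+\gamma_5^{(i)}\gamma_5^{(j)}}2,\qquad X_1=\sum_{i<j}H_{ij}(B_i+B_j),$$
$$X_2=\sum_{i<j}H_{ij}\sum_{k\ne i,j}(B_{ik}+B_{jk}).$$

Within the class $h=2$, these reduce to the color-magnetic operator $H=\sum_{i<j}T_i\cdot T_j\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$:
$$X_0=\frac{9H+10}{14},\qquad X_1=\frac{5H-2}{7},\qquad X_2=\frac{16H-8}{7}. \tag{14}$$

To derive (14), write $\mathbf s_{ij}=\boldsymbol\sigma_i+\boldsymbol\sigma_j$. It satisfies $(\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j)\mathbf s_{ij}=\mathbf s_{ij}$ and $\mathbf s_{ij}^2=6+2\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$. Color and spin neutrality give
$$\sum_{i<j}T_i\cdot T_j=-\frac{10}3,\qquad\sum_{i<j}T_i\cdot T_j\;\boldsymbol\sigma_0\cdot\mathbf s_{ij}=4.$$
By (11), the factors multiplying $H_{ij}$ in $X_1$ and $X_2$ are $(10-\boldsymbol\sigma_0\cdot\mathbf s_{ij})/14$ and $(30+\boldsymbol\sigma_0\cdot\mathbf s_{ij}+\mathbf s_{ij}^2)/14$. Summing gives the last two formulas.

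For $X_0$, a spin-0 pair has equal chiralities with weight $20/28=5/7$, by (9). A spin-1 pair is a Lorentz vector ($B_{ij}=1/2$) or a tensor ($B_{ij}=0$). Only the tensor has equal chiralities, and by (11) its weight is $3/7$. Each pair thus contributes $T_i\cdot T_j(9\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j-3)/14$, which proves (14).

For the S-wave spin-1/2 antidecuplet, the standard color-spin Casimir formula [18] gives $H=4/3+10/3=14/3$, from quark–quark and quark–antiquark pairs respectively. Hence $\eta_*$ has
$$(X_0,X_1,X_2)=(26/7,\;64/21,\;200/21).$$

### F. Mass sum rules

For Borel mass $M$ and threshold $s_0$, define
$$I_n=\int_0^{s_0}\frac{s^{n-1}e^{-s/M^2}}{(n-1)!}\,ds=M^{2n}P_n(s_0/M^2)\quad(n\ge1),$$
with $I_n=M^{2n}$ and $P_n=1$ for $n\le0$.

A state of mass $m$ contributes to the correlator in proportion to
$$(\pm m-\gamma\cdot\partial)\int_0^\infty dM^2\,e^{-M^2r^2/4-m^2/M^2}.$$
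Compare this with
$$r^{-2\nu}=\frac{1}{4^\nu\Gamma(\nu)}\int_0^\infty dM^2\,M^{2\nu-2}e^{-M^2r^2/4},$$
and normalize the perturbative term to $I_6$. A power $r^d$ in $F$ then becomes
$$\frac{2^d\,7!}{\Gamma(8-d/2)}I_{6-d/2}\quad(d\text{ even}),\qquad\frac{2^d\,7!}{\Gamma((15-d)/2)}I_{(13-d)/2}\quad(d\text{ odd}).$$
The term $d=15$ drops out.

A pole of parity $\pm$ obeys $\lambda^2e^{-m^2/M^2}=R_q$ and $\mp m\lambda^2e^{-m^2/M^2}=R_1$. For every current, in the chiral limit,
$$\begin{aligned}R_q=\Big\langle&I_6+\tfrac7{16}X_0\langle g^2G^2\rangle I_4+\tfrac{70}3E\,a^2I_3+\tfrac{35}6(X_2-8E)\,m_0^2a^2I_2\\&+\tfrac{560}9h\,a^4+\tfrac{35}9(X_1-16h)\frac{m_0^2a^4}{M^2}\Big\rangle,\end{aligned} \tag{15}$$
$$\begin{aligned}R_1=\Big\langle&14h\,aI_5+\tfrac{35}8(X_1-4h)\,m_0^2aI_4\\&+\tfrac{280}3E\,a^3I_2+\tfrac{35}3(X_2-12E)\,m_0^2a^3I_1\Big\rangle.\end{aligned} \tag{16}$$
Other terms of second or higher order in the gluon field, such as $a\langle g^2G^2\rangle$ and $m_0^4a^2$, are not included.

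Two published calculations test the quark-condensate terms.

- The four-quark term of current I in [3] corresponds to $\langle E\rangle=(14t^2-4t-10)/(5t^2+2t+5)$. Its range is $[-2,3]$. This is exactly the section of the triangle (8) at $\langle h\rangle=1$, the value derived below.
- The coefficients of $a^4$ and $a^2$ for the two currents of [9] give $(\langle h\rangle,\langle E\rangle)=(1/2,-3/2)$ and $(-1/2,-1/2)$. Both points lie on the edge of (8) opposite to $h=2$. Their coefficients of $a$ and $a^3$ have the magnitudes predicted by (16).

The mixed-condensate coefficients of [9], as we read them, do not obey the relation between dimensions 5 and 14 implied by (13). We have not traced this difference. Applied to the extremal nucleon current ($t=-1/5$), Eq. (12) gives $X_1=6/5$ and reproduces the known ratio $-2m_0^2/(5M^2)$ of dimensions 5 and 3 before continuum subtraction [15]. None of our three theorems depends on the exchange terms.

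## III. Evaluation of the sum rules and results

We use the inputs of [3]: $a=0.480\ \mathrm{GeV}^3$, $a_s=0.8a$, $m_0^2=0.8\ \mathrm{GeV}^2$ and $m_s=0.10$ GeV. The working points there are $M^2=1\ \mathrm{GeV}^2$, with $s_0=5.29\ \mathrm{GeV}^2$ for current I and $s_0=4.41\ \mathrm{GeV}^2$ for current II. At the first point, in GeV units,
$$(I_2,\dots,I_7)=(0.968,\ 0.898,\ 0.773,\ 0.609,\ 0.435,\ 0.281).$$
At the second, $I_6=0.282$. Masses follow from $m^2=-\partial\ln R_q/\partial M^{-2}$.

### A. Currents I and II

Up to normalization,
$$\eta_I=\epsilon_{abc}\big[t\,(d_a^TC\gamma_5s_b)(d_c^TC\gamma_5s_e)+(d_a^TCs_b)(d_c^TCs_e)\big]u^c_e,$$
$$\eta_{II}=\epsilon_{abc}\epsilon_{def}\epsilon_{cfg}(s_a^TCd_b)(s_d^TC\gamma_5d_e)\,u^c_g.$$

Both diquarks in $\eta_{II}$ have U-spin zero, so it is an antidecuplet current. In $\eta_I$, the color-antitriplet part of the second diquark drops out, because it is antisymmetrized with an identical boson. The remaining sextet has U-spin one. Thus $\eta_I$ lies in the $\mathbf{27}$, and in the SU(3) limit the two currents cannot describe the same state.

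Each current is a spinless four-quark operator times $u^c$. Hence $B_5=1$ on $\eta_I$ and $B_5=-1$ on $\gamma_5\eta_{II}$. A spinless operator contains an even number of left-handed quarks, so $\langle B_i\rangle=0$ for $i\le4$. Its spin expectation values also vanish, so $\langle X_1\rangle=0$.

The preferred choices of [3], current I at $t=1$ and current II, have $\langle E\rangle=0$. Their weights in the classes $h=(2,-3/2,1)$ are therefore
$$\eta_I:\ \big(\tfrac27,\tfrac4{35},\tfrac35\big),\qquad\eta_{II}:\ \big(0,\tfrac45,\tfrac15\big).$$

The four-quark term vanishes through a cancellation between classes. That cancellation fails at dimension 12, where the Lemma gives
$$\tau_{12}=\pm\tfrac{560}{9}a^2a_s^2=\pm2.12\ \mathrm{GeV}^{12}. \tag{17}$$
This is $4.9\,I_6$ for current I and $-7.5\,I_6$ for current II. The accompanying mixed term is $\tau_{14}=-\tau_{12}m_0^2/M^2$.

For current I the terms kept in [3] are
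$$I_6-14m_sa_sI_4+\tfrac{35}3m_sa_sm_0^2I_3=0.34\ \mathrm{GeV}^{12},$$
and give $m=1.88$ GeV. Adding $\tau_{12}$ changes this to 0.70 GeV. Adding $\tau_{14}$ as well changes it to 1.95 GeV. Each addition is at least about five times the retained sum, so the quoted error of 0.05 GeV does not cover the truncation.

### B. The extremal current

Keep first only the perturbative and four-quark terms, in the chiral limit. At the first working point,
$$\frac{\text{pole}}{\text{total}}=\frac{0.435+4.83\langle E\rangle}{1+5.38\langle E\rangle},\qquad m^2=\frac{1.69+12.49\langle E\rangle}{0.435+4.83\langle E\rangle}\ \mathrm{GeV}^2.$$
Positivity requires $\langle E\rangle>-0.09$. On that range the pole fraction increases with $\langle E\rangle$ and the mass decreases. By (8), the largest pole fraction of any current in this truncation is 88%, and $\eta_*$ attains it. The mass takes every value from 1.62 GeV upward as the current varies.

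With all the terms of (15) and (16), the sum rules for $\eta_*$ are
$$R_q=I_6+\tfrac{13}8\langle g^2G^2\rangle I_4+\tfrac{280}3a^2I_3-\tfrac{1180}9m_0^2a^2I_2+\tfrac{1120}9a^4-\tfrac{3040}{27}\frac{m_0^2a^4}{M^2},$$
$$R_1=28aI_5-\tfrac{65}3m_0^2aI_4+\tfrac{1120}3a^3I_2-\tfrac{4040}9m_0^2a^3I_1.$$
At the same point, dimension 8 is $-1.2$ times dimension 6. We therefore do not regard 1.62 GeV as a mass prediction.

### C. An arbitrary current

One might try to tune the eight-quark terms away. By (4), this also removes the leading condensate term of $R_1$, whereas a pole of definite parity requires $|R_1|=mR_q$. We now make this conflict quantitative, including flavor breaking.

Put $b_q=\langle B_1+B_2+B_5\rangle$ and $b_s=\langle B_3+B_4\rangle$. The Lemma gives
$$\tau_3=14I_5\,(a\,b_q+a_sb_s),\qquad\tau_{12}=\tfrac{560}9\big(a^2a_s^2\,b_q+a^3a_s\,b_s\big).$$
The two parts of $\tau_{12}$ are different condensates. Let $\Omega$ be the sum of their absolute values.

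Write $R_q=I_6+\sum\tau$, where each power correction $\tau$ is a constant multiple of some $I_n$ with $n\le4$. Any logarithm in a Wilson coefficient is held at a fixed scale. The coefficients other than those of $\tau_3$ and $\tau_{12}$ may be arbitrary, so omitted gluonic and $m_s$ terms are allowed.

**Theorem 3.** *Suppose that, for some current, a pole of mass $m\ge1.8$ GeV satisfies both sum rules at the same $M^2$ and $s_0\le5.29\ \mathrm{GeV}^2$. Suppose also that:*

*i) the pole dominates, $R_q\ge\frac12R_q|_{s_0=\infty}$;*

*ii) the power corrections obey $\sum|\tau|\le2I_6$;*

*iii) the leading condensate obeys $|\tau_3|\ge\frac12|R_1|$.*

*Then $\Omega>0.21\,R_q$. In particular, $\Omega$ exceeds 10% of the unsubtracted OPE.*

Condition ii) is mild. The preferred entries in the tables of [3] have ratios between 1.06 and 1.70 for the terms kept there.

*Proof.* Let $\xi=s_0/M^2$. Condition i) reads
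$$I_6\Big(\frac1{P_6}-2\Big)+\sum\tau\Big(\frac1{P_n}-2\Big)\le0.$$
With ii), this implies
$$\frac1{P_6}-2\le2\max_{n\le4}\Big|\frac1{P_n}-2\Big|. \tag{18}$$
Recall that $P_4\le P_n\le1$ for $n\le4$.

Suppose $P_4<1/3$. Then (18) gives $P_6>P_4/2$. But $P_4(3)=0.353$, so $\xi<3$ and $P_6/P_4\le\xi^2/20<1/2$. This is a contradiction.

Hence $P_4\ge1/3$, and (18) gives $P_6\ge1/4$. Since $P_6(4.2)=0.247$, we have $\xi>4.2$. The integral $I_5$ increases with both $M^2$ and $s_0$, so
$$I_5\le(5.29/4.2)^5P_5(4.2)\ \mathrm{GeV}^{10}<1.31\ \mathrm{GeV}^{10},$$
where $P_5(4.2)=0.410$.

Finally, $a_s\le a$, condition iii) and $|R_1|=mR_q$ give
$$\Omega\ge\frac{560}9aa_s^2\big(a|b_q|+a_s|b_s|\big)\ge\frac{40}9\frac{aa_s^2}{I_5}|\tau_3|\ge\frac{20}9\frac{m\,aa_s^2}{I_5}R_q>0.21\,R_q.\qquad∎$$

For $M^2\le1\ \mathrm{GeV}^2$, the last chain gives $\Omega>0.46\,R_q$ without conditions i) and ii). Both bounds scale as the cube of the condensate.

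The usual tolerance on the highest terms of the OPE is 10% [9]. No current satisfying the hypotheses can bring $\Omega$ below it. The theorem concerns the correlator of a single current and does not cover the differences of correlators used in [9,10].

## IV. Summary and conclusions

We have extended the comparison of two Ξ⁻⁻ currents to all 25 derivative-free spin-1/2 currents and to all powers of the quark condensate. Five constant matrices fix the factorized OPE for arbitrary quark masses. In the flavor-symmetric limit only three independent correlators remain, and the triangle (8) is the exact range of their coefficients. The current (10) is the unique antidecuplet current that maximizes them.

The two currents of [3] belong to different flavor multiplets. Their apparent convergence comes from a cancellation at dimension 6 that fails at dimension 12. Under the conditions of Theorem 3, no other current makes the eight-quark terms negligible. By Theorem 2, the factorized OPE also cannot single out the antidecuplet from the 27-plet.

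These are statements about the leading-order, vacuum-saturated OPE. They give no new mass prediction and do not prove that a pentaquark is absent in QCD. They do show that the agreement found in [3] with 1.86 GeV was not a controlled consequence of that expansion.
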